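# Quasi-linkage equilibrium with error bounds independent of the number of loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Much of multi-locus selection theory rests on the quasi-linkage equilibrium (QLE) approximation. Its existing proofs fix the number of loci and require *total* fitness differences to be small, whereas it is applied to *many* loci that are each under weak selection. In this paper, QLE is established in the second regime, for a diploid population with discrete generations and linked loci. Let $s$ bound the epistasis per locus, and let $c$ be the smallest recombination fraction between neighbouring loci. If $s\log^3(e/c)/c$ is below a constant that does not depend on the number of loci or alleles, then there is an attracting invariant QLE manifold. This condition is sharp up to the logarithmic factor. When main effects are also weak, the first-order formula for the associations, the allele-frequency equation and Fisher's fundamental theorem hold with errors per locus that are uniform in the number of loci.

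## 1. Introduction

Selection on combinations of alleles creates associations between loci, and recombination removes them. Kimura [10] observed for two loci that, when selection is weak, the associations soon become small and are determined by the allele frequencies. This state, called quasi-linkage equilibrium (QLE), underlies the general multi-locus theories of Barton and Turelli [1, 11] and of Neher and Shraiman [17]. It is also the basis of current methods for inferring fitness from sequence data [18, 19]. For haploid selection with pairwise epistasis $f_{lk}$ and recombination fractions $r_{lk}$, the approximation says that the gamete distribution has the form

$$
p(x)\propto \exp\Big(\sum_l h_lx_l+\sum_{l<k}J_{lk}x_lx_k\Big),\qquad J_{lk}\approx f_{lk}\,\frac{1-r_{lk}}{r_{lk}}. \tag{1}
$$

The rigorous theory is due to Nagylaki [14] and to Nagylaki, Hofbauer and Brunovský [15]. They fix the genetic system and suppose that all fitnesses lie within $O(s)$ of each other, with $s\to0$. After a short transient, linkage disequilibria are then $O(s)$, allele frequencies follow the linkage-equilibrium dynamics up to $O(s)$ for $O(1/s)$ generations, and Fisher's fundamental theorem holds up to $O(s^3)$. In [15], an invariant QLE manifold is constructed under weak selection or weak epistasis. The constants in these results depend on the number $L$ of loci.

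In applications, however, $L$ is large and selection is weak only *per locus*, so that log fitness has a range of order $sL$. Here the validity of QLE has remained an open problem. Simulations and heuristic arguments show that many weakly interacting loci can lock into favoured genotypes [16], and the range of validity has been studied through uncontrolled closure schemes [13]. The rigorous many-locus limit of Courau, Lambert and Schertzer [4], which includes genetic drift, assumes a recombination rate that grows with $L$. We know of no earlier proof of (1) with an error bound independent of $L$.

Our main goal is to give such a proof, for general epistasis and general linkage. The approach comes from neutral sampling theory. Extending two-locus work of Jenkins and Song [9], Bhaskar and Song [2] expanded the multi-locus sampling distribution around independent loci. They indexed the terms by haplotypes with unspecified alleles and inverted the recombination operator by inclusion–exclusion, so that each set of loci is weighted by the reciprocal of its recombination rate. We apply this idea to the *logarithm* of the gamete distribution, and measure each term against the rate at which recombination breaks it. The remainder is controlled by a cluster expansion [12], in the spirit of Israel's treatment of renormalization maps [8].

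Section 2 sets up the model and notation. The results are stated in Section 3 and applied to pairwise epistasis in Section 4. Section 5 contains the proofs.

## 2. Preliminaries

### 2.1. Model

We consider an infinite, randomly mating diploid population with discrete generations and no mutation. There are $L\ge2$ loci. Each has finitely many alleles, one of which is labelled $0$. The set of gametes is $\Omega$, and the state of the population is a strictly positive distribution $p$ on $\Omega$. An individual formed from gametes $x,y$ has fitness $e^{F(x,y)}$, where $F$ is symmetric.

Crossovers occur without interference. Let $m\in\{1,2\}^L$ be a Markov chain with $m_1$ uniform and $m_{l+1}\ne m_l$ with probability $c_l$, where

$$0<c\le c_l\le 1/2 .$$

The value $c_l=1/2$ separates chromosomes. The individual $(x,y)$ transmits the gamete $z$ with $z_l=x_l$ if $m_l=1$ and $z_l=y_l$ if $m_l=2$. The next generation is

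$$
p'(z)=\frac1{\bar W(p)}\sum_{x,y}p(x)p(y)e^{F(x,y)}\,\mathbb P(z\mid x,y), \tag{2}
$$

where $\bar W(p)$ is the mean fitness. We write $p_t$ for the iterates and $\pi_t$ for their allele frequencies. Allele frequencies are identified with the product distribution that they define.

### 2.2. Notation

Fix $w>1$. Throughout, $C$ and the constants in $O(\cdot)$ **depend only on $w$**. Put

$$\lambda=\log(e/c),\qquad \kappa=\tfrac25(1-1/w).$$

The first definition describes how recombination acts on a set of loci.

**Definition 1** ($r(X)$ and $d(X)$, recombination and map length). For a nonempty set $X$ of loci, $r(X)$ is the probability that $m$ is not constant on $X$. Locus $l$ has position $u_l=c_1+\dots+c_{l-1}$. We set $\operatorname{diam}X=u_{\max X}-u_{\min X}$ and $d(X)=\min\{1,\max\{c,\operatorname{diam}X\}\}$.

For $l<k$ we have $\mathbb P(m_l\neq m_k)\ge\frac12(1-e^{-2(u_k-u_l)})\ge\frac25\min\{1,u_k-u_l\}$. Hence

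$$\tfrac25\,d(X)\le r(X)\le d(X)\qquad\text{if }|X|\ge2. \tag{3}$$

The next two definitions explain how we expand and measure functions. A *site* is one of the $L$ coordinates of $\Omega$, or one of the $2L$ coordinates of $\Omega\times\Omega$.

**Definition 2** ($e_\alpha$, partial haplotypes). A partial haplotype $\alpha$ assigns a nonzero allele to each site in a set $S(\alpha)$ and leaves the other sites unspecified. Let $|\alpha|=|S(\alpha)|$, and let $e_\alpha$ be the indicator of agreeing with $\alpha$ on $S(\alpha)$. By inclusion–exclusion, every function has a unique expansion

$$f=\sum_\alpha f_\alpha e_\alpha,\qquad f_\alpha=\sum_{Y\subseteq S(\alpha)}(-1)^{|\alpha|-|Y|}f(\alpha_Y),$$

where $\alpha_Y$ equals $\alpha$ on $Y$ and $0$ elsewhere. We write $Pf$ for the sum of the terms with $|\alpha|\ge2$, and call $f$ *additive* if $Pf=0$.

Thus $PF$ collects dominance and epistasis, and $p$ is in linkage equilibrium exactly when $P\log p=0$. The product of two functions $e_\alpha$ is another such function or zero. Log fitnesses and logarithms of distributions are taken modulo constants.

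**Definition 3** ($\|\cdot\|$ and $\|\cdot\|_*$, norms per locus). Let

$$\|f\|=\max_{\text{sites }l}\ \sum_{\alpha:\,l\in S(\alpha)}w^{|\alpha|}|f_\alpha|.$$

For $f$ on $\Omega$ and $c\le\delta\le1$, let $\|f\|_\delta$ be the same expression restricted to those $\alpha$ with $d(\alpha):=d(S(\alpha))\ge\delta$. Let

$$\|f\|_*=\sup_{c\le\delta\le1}\delta\,\|f\|_\delta .$$

Changing one allele changes $f$ by at most $\|f\|$, but the range of $f$ can be of order $L\|f\|$. We have $c\|f\|\le\|f\|_*\le\|f\|$, and $\|f\|_*=c\|f\|$ for additive $f$. Integrating over $\delta$ gives

$$\sum_{\alpha:\,l\in S(\alpha)}d(\alpha)\,w^{|\alpha|}|f_\alpha|\le\lambda\|f\|_*. \tag{4}$$

For functions, $O(\cdot)$ refers to $\|\cdot\|$.

**Definition 4** ($f^X$ and $\mathcal R$, components and linearized recombination). Let $\nu$ be a product distribution on $\Omega$. Under $\mathbb E_\nu$, the gametes $x,y$ are independent with law $\nu$, and $z$ is their recombinant. The Hoeffding components [7] of $f$ are

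$$f^X=\sum_{Y\subseteq X}(-1)^{|X|-|Y|}\,\mathbb E_\nu[f(x)\mid x_Y].$$

They sum to $f$, and $f^X$ has mean zero in each variable of $X$. We write $f^l$ for $f^{\{l\}}$. Finally, $(f\oplus f)(x,y)=f(x)+f(y)$ and $\mathcal Rf=\mathbb E_\nu[f\oplus f\mid z]$.

## 3. Main results on multi-locus quasi-linkage equilibrium

If $p\propto\nu e^{\Psi}$ with $\nu$ a product distribution, then (2) reads

$$p'\propto \nu\cdot\mathbb E_\nu\big[e^{\Psi\oplus\Psi+F}\,\big|\,z\big]. \tag{5}$$

We begin with the linear part of the logarithm of (5).

**Proposition 1.** *For every product distribution $\nu$ the following hold.*

1. *$\mathcal Rf^X=(1-r(X))f^X$ for nonempty $X$. In particular, $\mathcal R$ fixes additive functions.*
2. *If $\phi=P\phi$, then $\|\mathcal R\phi\|_\delta\le(1-\kappa\delta)\|\phi\|_\delta$ and $\|\mathcal R\phi-\phi\|\le2\lambda\|\phi\|_*$.*
3. *$\|\mathbb E_\nu[F\mid z]\|\le\|F\|$.*

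The main estimate of the paper, proved in Section 5.2, bounds the nonlinear part.

**Proposition 2.** *There is $\eta_0>0$, depending only on $w$, such that if $\rho=\|\Psi\|_*+\|F\|\le\eta_0c/\lambda$, then for every product distribution $\nu$,*

$$\log\mathbb E_\nu\big[e^{\Psi\oplus\Psi+F}\,\big|\,z\big]=\mathcal R\Psi+\mathbb E_\nu[F\mid z]+R(\Psi,F),$$

*where $\|R\|\le C\lambda^2\rho^2/c$. The derivative of $R$ in $\Psi$ satisfies $\|D_\Psi R[\psi]\|\le C\lambda^2\rho\,\|\psi\|_*/c$.*

These propositions yield a QLE manifold. Only $PF$ needs to be small, so directional selection may be arbitrarily strong.

**Theorem 1.** *There is $\varepsilon_0>0$, depending only on $w$, with the following property. Suppose that*

$$\|PF\|\le s,\qquad 0<\varepsilon:=\lambda^3s/c\le\varepsilon_0 .$$

*Then to each vector $\pi$ of positive allele frequencies there corresponds a distribution $Q(\pi)$ with these frequencies, such that:*

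1. *$U(\pi)=\log(Q(\pi)/\pi)$ satisfies $\|U(\pi)\|_*\le Cs$ and $\|U(\pi)-U(\tilde\pi)\|_*\le C\varepsilon\|\log\pi-\log\tilde\pi\|_*$.*
2. *The map (2) sends the set of all $Q(\pi)$ onto itself.*
3. *If $\|P\log p_0\|_*\le\varepsilon_0c/\lambda^3$, and in particular if $p_0$ is in linkage equilibrium, then*
$$\|\log p_t-\log Q(\pi_t)\|\le Ce^{-\kappa ct/4}\qquad\text{for all }t\ge0.$$

When main effects are also weak, the manifold and the motion along it have closed forms to first order.

**Theorem 2.** *In the setting of Theorem 1(3), suppose that $\|F\|\le s$, and let $t\ge t_1:=\lceil 8\log(1/s)/(\kappa c)\rceil$. Put $G=\mathbb E_{\pi_t}[F\mid z]$, and take components and variances under $\pi_t$. Then*

$$\Big\|\log p_t-\log\pi_t-\sum_{|X|\ge2}\frac{G^X}{r(X)}\Big\|_*\le C\varepsilon s, \tag{6}$$

$$\Big\|\log\pi_{t+1}-\log\pi_t-\sum_lG^l\Big\|\le Cs^2/c, \tag{7}$$

$$\Big|\log\bar W(p_{t+1})-\log\bar W(p_t)-2\sum_l\operatorname{Var}G^l\Big|\le CL\varepsilon s^2. \tag{8}$$

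Equation (7) is the linkage-equilibrium selection equation. Equation (8) is Fisher's theorem, since $2\sum_l\operatorname{Var}G^l$ is the additive variance of log fitness. For unlinked loci, the three errors are $O(s^2)$, $O(s^2)$ and $O(Ls^3)$.

The intuition is as follows. A term of $\log p$ supported on $X$ is created by selection and broken with probability $r(X)$, which explains (6). A term spanning a short stretch of the map usually passes through meiosis unchanged, and then contributes nothing to the remainder. What is left has total size about $s/c$ per unit of map length. It is this density that must be small, rather than the sum over the genome.

**Corollary 1.** *In the setting of Theorem 2, define $\bar\pi_t$ by starting from $\bar\pi_{t_1}=\pi_{t_1}$ and restoring linkage equilibrium after every generation. Then*

$$\|\log\pi_t-\log\bar\pi_t\|\le(s/c)\big(e^{Cs(t-t_1)}-1\big)\qquad\text{for }t\ge t_1.$$

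Our last result shows that the hypotheses reflect real obstructions.

**Proposition 3.** *Let every locus have two alleles, and put $\sigma_l=2x_l-1$.*

1. *For every $\beta,\theta>0$ and all large $L$, there are $F$ with $\|F\|\le6w^2\beta$ and $p_0>0$ such that, for all $t$, all allele frequencies are $1/2$ and two complementary gametes carry mass at least $1-\theta$.*
2. *Let $L=2n$, let $F=f\oplus f$ with $f=\beta\sum_{k\le n}\sigma_{2k-1}\sigma_{2k}$ and $\beta>0$, and let $p_0$ be uniform. Allow $m$ to have any law that is symmetric in the two parents, is constant with probability $q>0$, and separates each pair $(2k-1,2k)$ with probability $r$. Then*
$$\liminf_{T\to\infty}\frac1{nT}\sum_{t=1}^T\sum_{k\le n}\operatorname{Cov}_{p_t}(\sigma_{2k-1},\sigma_{2k})\ge(1-r)\Big(1-\frac{\log(1/q)}{\beta n}\Big).$$

*Remark.* By part 1, the initial condition cannot be arbitrary, unlike in the theory for fixed $L$. In part 2 we have $\|F\|\le6w^2\beta$. Taking $c_l=c$ and $\beta=8c$ gives average correlations of at least $1/4$, so weak associations require $s\ll c$. We do not determine what power of $\lambda$, if any, is needed. Part 2 also applies when half of the gametes are unrecombined and the rest recombine freely. All recombination fractions are then $1/4$, yet QLE fails for every $\beta>0$ once $L$ is large, in line with [16]. So a lower bound on recombination fractions is not enough without an assumption on the crossover process.

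## 4. An explicit example: pairwise epistasis

Let $x_l\in\{0,1\}$, and let $J_{lk}$ be the coefficient of $x_lx_k$ in $\log p_t$. For haploid selection, $F=f\oplus f$ with $f=\sum_lf_lx_l+\sum_{l<k}f_{lk}x_lx_k$. We may take

$$s=\max_l\Big(w|f_l|+w^2\sum_k|f_{lk}|\Big).$$

Here $G^X=(1-r(X))f^X$. Hence (6) gives, for every locus $l$, every $\delta\in[c,1]$ and all $t\ge t_1$,

$$\sum_{k\ne l:\ d(\{l,k\})\ge\delta}\Big|J_{lk}-f_{lk}\frac{1-r_{lk}}{r_{lk}}\Big|\le\frac{C\varepsilon s}{\delta}.$$

The coefficients of order three and higher obey the same bound. This proves (1). For unlinked loci it reduces to $\sum_k|J_{lk}-f_{lk}|\le Cs^2$, however large $L$ is.

For stabilizing selection on an additive diploid trait, let

$$F=-\frac{\beta}{L}\Big(\sum_l(x_l+y_l)-\theta L\Big)^2,\qquad 0\le\theta\le2.$$

The range of $F$ is of order $\beta L$, but $\|F\|\le9w^2\beta$. The coefficient of $z_lz_k$ in $G$ is $-2\beta/L$. Thus $J_{lk}\approx-2\beta/(Lr_{lk})$, with the same error bound, which is the form of disequilibrium predicted by Bulmer [3].

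## 5. Proofs of main results

### 5.1. Proof of Proposition 1

Given $z$ and $m$, the untransmitted alleles are independent with laws $\nu_l$. So $\mathbb E_\nu[f^X(x)\mid z,m]$ equals $f^X(z)$ if $m=1$ throughout $X$, and is zero otherwise. Adding the corresponding term for $y$ gives part 1.

For part 2, let $\alpha_1,\alpha_2$ be the restrictions of $\alpha$ to $\{m=1\}$ and $\{m=2\}$. Then

$$\mathbb E_\nu[e_\alpha\oplus e_\alpha\mid z,m]=e_{\alpha_1}(z)\,\mathbb E_\nu e_{\alpha_2}+e_{\alpha_2}(z)\,\mathbb E_\nu e_{\alpha_1}.$$

Fix $l\in S(\alpha)$. Exactly one of the two terms involves $l$. It equals $e_\alpha$ if $m$ is constant on $S(\alpha)$. Otherwise it has smaller degree, no larger $d$, and a coefficient in $[0,1]$. The expected weight at $l$ is therefore at most $\{1-r(S(\alpha))(1-1/w)\}w^{|\alpha|}$, and (3) gives the first inequality. The weight of $\mathcal Re_\alpha-e_\alpha$ at $l$ is at most $2r(S(\alpha))w^{|\alpha|}$, and (3) and (4) give the second.

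For part 3, a term of $F$ yields a term involving $z_l$ only if it involves $x_l$ and $m_l=1$, or it involves $y_l$ and $m_l=2$. Each value of $m_l$ has probability $1/2$, and conditioning increases neither degrees nor coefficients. $\square$

We will use part 2 in the following form. If $\phi=P\phi$ and $\|\phi\|_*\le b$, then for any function $\mathcal E$,

$$\|P\mathcal R\phi+P\mathcal E\|_*\le\sup_{c\le\delta\le1}\{(1-\kappa\delta)b+\delta\|\mathcal E\|\}. \tag{9}$$

### 5.2. Proof of Proposition 2

Put $v=\sqrt w$. We first prove a lemma for independent sites, by an induction of the kind used by Dobrushin [5].

**Lemma 1.** *There is $\eta_1>0$, depending only on $w$, such that the following hold for every product distribution $\nu$ on $n$ sites and every complex $\Psi$ without constant term satisfying $\|\Psi\|\le\eta_1$.*

1. *$Z=\mathbb E_\nu e^\Psi\neq0$, and the functional $\langle f\rangle=\mathbb E_\nu[fe^\Psi]/Z$ satisfies $|\langle e_\beta\rangle|\le v^{|\beta|}$ for all $\beta$.*
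2. *$Y(\Psi)=\log Z$ and $M(\Psi)=\sum_l\log\mathbb E_\nu[e^\Psi\mid x_l]$ have analytic branches with $|Y|\le n$ and $\|M\|\le1$.*

*Proof.* The norm $N_v(f)=\sum_\alpha v^{|\alpha|}|f_\alpha|$ is submultiplicative. We use induction on the number of sites on which $\Psi$ depends. Take such a site $l$ and write $\Psi=\Psi'+\Psi''$, where $\Psi''$ collects the terms involving $l$. Then $N_v(\Psi'')\le\eta_1$. Let $Z'$ and $\langle\cdot\rangle'$ correspond to $\Psi'$.

By induction, $|\langle f\rangle'|\le N_v(f)$. So $Z/Z'=\langle e^{\Psi''}\rangle'$ is within $e^{\eta_1}-1$ of $1$. For small $\eta_1$ this gives $Z\ne0$ and, on removing the sites in a fixed order, $|Y|\le n$.

If $\Psi$ depends on no site of $\beta$, then $\langle e_\beta\rangle\in[0,1]$. Otherwise choose $l\in S(\beta)$. Every term of $e_\beta e^{\Psi''}$ involves $l$, and under $\langle\cdot\rangle'$ this site is independent of the others with law $\nu_l$. Hence

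$$|\langle e_\beta\rangle|\le \frac{v^{|\beta|-1}e^{\eta_1}}{2-e^{\eta_1}}\le v^{|\beta|}$$

for small $\eta_1$.

Finally, $\mathbb E_\nu[e^\Psi\mid x_l=i]/Z'$ equals $1$ for $i=0$. For $i\ne0$, its logarithm has modulus at most $C\sum_{\alpha:\alpha_l=i}v^{|\alpha|}|\Psi_\alpha|$. Summing over $i$ gives $\|M\|\le C\eta_1\le1$. $\square$

Now let $\eta\le\min\{\eta_1,1/8\}$ be a small constant, to be chosen in Step 4, and put $\rho_0=\eta c/\lambda$. Let $\Psi$ and $F$ be *complex*, without constant terms, and with $\|\Psi\|_*,\|F\|\le\rho_0$. We will show that $\mathbb E_\nu[e^{\Psi\oplus\Psi+F}\mid z]$ has an analytic logarithm $T$, vanishing at the origin, with

$$\|T-\Psi\|\le C\lambda\rho_0. \tag{10}$$

The derivative of $T$ at the origin is $\mathcal R\Psi+\mathbb E_\nu[F\mid z]$. By Cauchy's estimates, its second derivative on the ball of radius $\rho_0/2$ has norm at most $C\lambda/\rho_0$. So (10) implies the proposition, with $\eta_0=\eta/2$.

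**Step 1: Cells and pieces.** Generate $m$ from independent variables $\omega_l\in\{0,1,2\}$. Let $\omega_1$ be uniform on $\{1,2\}$. For $l\ge2$, let $\omega_l$ take each of the values $1$ and $2$ with probability $c_{l-1}$. We say that there is a *reset* at $l$ if $\omega_l\ne0$. Then $m_l$ is the value at the last reset at or before $l$.

Divide the loci into *cells* $\{l:k\le u_l<k+1\}$, $k=0,\dots,K$. A cell contains at most $2/c$ loci, and its expected number of resets is at most $3$. Cell $0$ always contains a reset. Every cell other than the last has at least one reset on average, so it contains no reset with probability at most $e^{-1}$.

Let $\tilde z$ be the gamete of untransmitted alleles. Then $z,\tilde z,\omega$ are independent, $\tilde z$ has law $\nu$, and together they determine $x,y$. Call $\alpha$ *short* if $\operatorname{diam}S(\alpha)<1$, and *long* otherwise. Split $\Psi=\Psi^{\rm s}+\Psi^{\rm l}$ accordingly, and let $\Psi^0$ collect the terms lying within one cell. The function

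$$\Delta_\alpha=e_\alpha(x)+e_\alpha(y)-e_\alpha(z)-e_\alpha(\tilde z)$$

vanishes when $m$ is constant on $S(\alpha)$. We have

$$\Psi\oplus\Psi+F=\Psi^{\rm s}(z)+\Psi^0(\tilde z)+\sum_\tau H_\tau,$$

where the *pieces* $\tau$ are of two types. Each piece has a support $I_\tau$, which is a set of cells.

* *Type I.* For each cell $k$ there is a piece with support $\{k,k+1\}\cap[0,K]$, namely
$$H_k=\sum_\alpha\Psi_\alpha\big(\Delta_\alpha+\mathbf 1\{\alpha\text{ meets two cells}\}\,e_\alpha(\tilde z)\big).$$
The sum is over the short $\alpha$ whose first locus is in cell $k$.
* *Type II.* Each term $h_\tau e_\tau(x,y)$ of $\Psi^{\rm l}\oplus\Psi^{\rm l}+F$ is a piece, supported on the cells that it meets. This function has norm at most $2\rho_0$.

Since $\|\Psi^0\|\le\rho_0/c\le\eta_1$, Lemma 1 applies to $\Psi^0(\tilde z)$. Its functional $\langle\cdot\rangle$ factorizes over cells. With $f_\tau=e^{H_\tau}-1$, we obtain

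$$\mathbb E_\nu[e^{\Psi\oplus\Psi+F}\mid z]=e^{Y(\Psi^0)+\Psi^{\rm s}(z)}\;\Xi,\qquad \Xi=\mathbb E_\omega\Big\langle\prod_\tau(1+f_\tau)\Big\rangle .$$

As $\|\Psi^{\rm l}\|\le\rho_0$, it suffices to show that $\|\log\Xi\|\le C\lambda\rho_0$.

For fixed $\omega$, expand functions of $(z,\tilde z)$ in partial haplotypes. Let $N(f)$ be the sum of the absolute coefficients, weighted by a factor $w$ for each site of $z$ and a factor $v$ for each site of $\tilde z$. Let $N_l(f)$ be the part of this sum coming from terms that involve $z_l$. Then

$$\sup|f|\le N(f),\qquad N(fg)\le N(f)N(g),\qquad N_l(fg)\le N_l(f)N(g)+N(f)N_l(g).$$

By Lemma 1, applying $\langle\cdot\rangle$ increases neither $N$ nor $N_l$.

For a piece of type II with $j_\tau$ untransmitted sites, $f_\tau=(e^{h_\tau}-1)e_\tau$. Hence

$$N(f_\tau)\le2|h_\tau|\,w^{|\tau|}v^{-j_\tau}. \tag{11}$$

For type I, say that $\alpha$ *spans* $j$ if $\min S(\alpha)<j\le\max S(\alpha)$. A short $\alpha$ that spans $j$ and starts at $j-i$ has $ic\le d(\alpha)<1$. Therefore

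$$\sum_{\text{short }\alpha\text{ spanning }j}w^{|\alpha|}|\Psi_\alpha|\le\sum_{1\le i<1/c}\frac{\rho_0}{ic}\le\frac{\lambda\rho_0}c=\eta .$$

The function $\Delta_\alpha$ vanishes unless $\alpha$ spans a reset. All the terms of $H_k$ that meet two cells span the first locus of cell $k+1$. If $n_k$ is the number of resets in $I_k$, it follows that $N(H_k)\le\eta(4n_k+1)$. Since $\eta\le1/8$,

$$N(f_k)\le C\eta e^{n_k},\qquad N_l(f_k)\le Ce^{n_k}\sum_jq_{kj}\mathbf 1\{\omega_j\ne0\}. \tag{12}$$

Here $q_{kj}$ is the sum of $w^{|\alpha|}|\Psi_\alpha|$ over those $\alpha$ in $H_k$ that contain $l$ and span $j$. The expected number of resets spanned by $\alpha$ is $2\operatorname{diam}S(\alpha)$, so (4) gives

$$\sum_{k,j}q_{kj}\,\mathbb P(\omega_j\neq0)\le2\lambda\rho_0. \tag{13}$$

**Step 2: Polymers.** Let $k^-$ be the last cell before $k$ that contains a reset, with $0^-=0$. For a nonempty set $\Gamma$ of pieces, put

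$$I(\Gamma)=\bigcup_{\tau\in\Gamma}I_\tau,\qquad D(\Gamma)=\bigcup_{k\in I(\Gamma)}[k^-,k].$$

Call $\Gamma$ *connected* if the intersection graph of the random sets $D(\{\tau\})$, $\tau\in\Gamma$, is connected. A *polymer* is a pair $\gamma=(\Gamma,V)$, where $V\supseteq I(\Gamma)$ is a set of cells. Its weight is the function of $z$ given by

$$\zeta(\gamma)=\mathbb E_\omega\Big[\mathbf 1\{\Gamma\text{ connected},\,D(\Gamma)=V\}\Big\langle\prod_{\tau\in\Gamma}f_\tau\Big\rangle\Big].$$

The expression in square brackets depends on $\omega$ and $z$ only through the cells in $V$. Indeed, when $D(\Gamma)=V$, these cells determine $k^-$ and the restriction of $m$ to cell $k$, for every $k\in I(\Gamma)$.

Expand $\prod_\tau(1+f_\tau)$ and split each set of pieces into its connected components. Independence of the cells then gives

$$\Xi=\sum_{\{\gamma_i\}}\prod_i\zeta(\gamma_i),$$

where the sum is over all sets of polymers whose sets $V$ are pairwise disjoint.

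**Step 3: A moment bound.** We claim that there are constants $a,C_1>0$, depending only on $w$, such that for every $\Gamma$ and every $\tau_0\in\Gamma$,

$$\mathbb E_\omega\Big[e^{3a|D(\Gamma)|}\prod_{\tau\in\Gamma}N(f_\tau)\Big]\le e^{-a|I(\Gamma)|}\prod_{\tau\in\Gamma}b_\tau, \tag{14}$$

$$\mathbb E_\omega\Big[e^{3a|D(\Gamma)|}N_l(f_{\tau_0})\prod_{\tau\in\Gamma\setminus\{\tau_0\}}N(f_\tau)\Big]\le e^{-a|I(\Gamma)|}\,b^l_{\tau_0}\prod_{\tau\in\Gamma\setminus\{\tau_0\}}b_\tau. \tag{15}$$

For type I, $b_k=C_1\eta$ and $b_k^l=C_1\sum_jq_{kj}\mathbb P(\omega_j\ne0)$. For type II, $b_\tau=2|h_\tau|w^{|\tau|}$, and $b^l_\tau$ equals $b_\tau$ if $\tau$ involves locus $l$ and is zero otherwise.

To prove (14), insert (11) and (12), and apply Hölder's inequality with exponents $3,3,3$ to the following factors.

1. *The factor $e^{3a|D(\Gamma)|}$.* List $I(\Gamma)$ in increasing order. Each $k$ adds to $D(\Gamma)$ the cell $k$ itself and some cells lying strictly between $k$ and its predecessor. The numbers of these extra cells depend on disjoint sets of cells, so they are independent. Each exceeds $j$ with probability at most $e^{-j}$. For $a\le1/18$, the $L^3$ norm is therefore at most $e^{C_2a|I(\Gamma)|}$, where $C_2$ is an absolute constant.
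2. *The factor $v^{-\sum j_\tau}$.* Let $I_2$ be the set of cells met by the type II pieces of $\Gamma$. Choose at least $|I_2|/2$ pairwise nonadjacent cells of $I_2$, and in each of them one site of one such piece. Successive chosen sites are at map distance at least $1$. By the Markov property, each is untransmitted with conditional probability at least $2/5$, given $m$ at the earlier ones. So the $L^3$ norm is at most $e^{-\kappa_1|I_2|}$, where $\kappa_1>0$ depends only on $w$.
3. *The factor $\prod e^{n_k}$.* Suppose $\Gamma$ has $n$ pieces of type I. Each cell is counted at most twice, and its number of resets is a sum of independent Bernoulli variables with bounded total mean. So the $L^3$ norm is at most $C^n$.

Choose $a$ with $(C_2+1)a\le\kappa_1$. Since $|I(\Gamma)|\le|I_2|+2n$, (14) follows for large $C_1$.

If $\tau_0$ has type II, then (15) follows from (14). If it has type I, use the second bound in (12) and condition on $\omega_j\ne0$. This conditioning replaces $c_{j-1}$ by $1/2$ in the law of $\omega$. It preserves the first two estimates and changes only the constant in the third. This proves (15).

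By (13), and because a cell has at most $2/c$ loci,

$$\sum_\tau b^l_\tau\le C\lambda\rho_0,\qquad \sum_{\tau:\,k\in I_\tau}b_\tau\le C\eta\quad\text{for every cell }k. \tag{16}$$

**Step 4: Summation.** Measure distances between cells by their indices, and between pieces by their supports. By (16), we can now fix $\eta$ so small that

$$\sum_\tau e^{-a\operatorname{dist}(k,\tau)}b_\tau\le a\quad\text{for every cell }k. \tag{17}$$

Let $t(\Gamma)$ be the least total length of a spanning tree on $\Gamma$. If $\Gamma$ is connected, then $t(\Gamma)\le|D(\Gamma)|$. To see this, join pieces that share a cell, at no cost. For consecutive $k<k'$ in $I(\Gamma)$ with $[k,k']\subseteq D(\Gamma)$, join one piece containing $k$ to one containing $k'$. The resulting graph is connected, and its total length is at most $|D(\Gamma)|$.

Next, for every piece $\tau_0$,

$$\sum_{\Gamma\ni\tau_0}e^{-at(\Gamma)-a|I(\Gamma)|}\prod_{\tau\in\Gamma\setminus\{\tau_0\}}b_\tau\le1. \tag{18}$$

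To prove this, draw an arrow from each cell $k$ to each piece $\tau$, independently, with odds $e^{-a\operatorname{dist}(k,\tau)}b_\tau$. Let $\Gamma^*$ be the smallest set that contains $\tau_0$ and the head of every arrow leaving $I(\Gamma^*)$. Given $\Gamma\ni\tau_0$, root a minimal spanning tree at $\tau_0$. Assign to every other piece of $\Gamma$ an arrow from the nearest cell of its parent. If the arrows leaving $I(\Gamma)$ are exactly these, then $\Gamma^*=\Gamma$. By (17), this event has probability at least the term of (18) indexed by $\Gamma$. The events $\{\Gamma^*=\Gamma\}$ are disjoint, so (18) follows.

If $k\in D(\Gamma)$, some piece of $\Gamma$ is within distance $|D(\Gamma)|$ of $k$. Hence

$$\mathbf 1\{\Gamma\text{ connected},\,k\in D(\Gamma)\}\le e^{2a|D(\Gamma)|-at(\Gamma)}\sum_{\tau_0\in\Gamma}e^{-a\operatorname{dist}(k,\tau_0)}.$$

Combining this with (14), (18) and (17) gives

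$$\sum_{\gamma=(\Gamma,V):\,k\in V}N(\zeta(\gamma))\,e^{a|V|}\le a\quad\text{for every cell }k. \tag{19}$$

Likewise, $\mathbf 1\{\Gamma\text{ connected}\}\le e^{a|D(\Gamma)|-at(\Gamma)}$. Together with (15), (18) and (16), this gives

$$\sum_{\gamma=(\Gamma,V)}N_l(\zeta(\gamma))\,e^{a|V|}\le C\lambda\rho_0. \tag{20}$$

We now use the cluster expansion ([12], in the form of [6, Theorem 5.4]). Suppose that a finite family of polymers has weights $|\zeta(\gamma)|\le n(\gamma)$, and that $\sum_{\gamma:k\in V}n(\gamma)e^{a|V|}\le a$ for every $k$. Then

$$\Xi=\exp\Big(\sum_{j\ge1}\sum_{\gamma_1,\dots,\gamma_j}\varphi(\gamma_1,\dots,\gamma_j)\prod_{i=1}^j\zeta(\gamma_i)\Big).$$

The coefficients $\varphi$ are symmetric and depend only on the sets $V_i$. For every $\gamma_1$ they satisfy

$$\sum_{j\ge1}j\sum_{\gamma_2,\dots,\gamma_j}|\varphi(\gamma_1,\dots,\gamma_j)|\prod_{i=2}^jn(\gamma_i)\le e^{a|V_1|}.$$

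By (19), this applies for every $z$ with $n(\gamma)=N(\zeta(\gamma))$. The partial sums of the series are analytic in $(\Psi,F)$ and bounded by $a(K+1)$, so the limit $\log\Xi$ is analytic. The product rule for $N_l$ and (20) give $N_l(\log\Xi)\le C\lambda\rho_0$ for every $l$. This proves (10). $\square$

### 5.3. Proof of Theorem 1

We use the graph transform method, taking $\varepsilon_0$ small throughout. Write $\log p=h+\Phi$, with $h$ additive and $\Phi=P\log p$. Write $F=g\oplus g+PF$, with $g$ additive. Take $\nu\propto e^{h+g}$. By (5) and Proposition 2,

$$h'+\Phi'=h+g+\mathcal R\Phi+\mathbb E_\nu[PF\mid z]+R(\Phi,PF).$$

Let $2s/\kappa\le\rho\le\rho_1:=2\varepsilon_0c/(\kappa\lambda^3)$, and let $\Sigma_\rho$ be the strip $\{\|\Phi\|_*\le\rho\}$. On this strip, $\|R\|\le\mu\rho$ and $\|D_\Psi R[\psi]\|\le\mu\|\psi\|_*$, where $\mu=C\lambda^2\rho/c$. Note that $\lambda\mu\le C\varepsilon_0$. Since $s+\mu\rho\le\kappa\rho$, Proposition 1(3) and (9) show that $\Sigma_\rho$ is mapped into itself.

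A variation $(\dot h,\dot\Phi)$ can be absorbed into $\Psi$ while $\nu$ is kept fixed. It therefore changes $h'+\Phi'$ by $\dot h+\mathcal R\dot\Phi+D_\Psi R[\dot h+\dot\Phi]$. Take two points of $\Sigma_\rho$, and put $\xi=\|\Delta h\|_*$ and $\chi=\|\Delta\Phi\|_*$, where $\Delta$ denotes their difference. Integrate along the segment between them. All our bounds are uniform in $\nu$, so Proposition 1(2) and (9) give

$$\|\Delta h'-\Delta h\|_*\le c\{2\lambda\chi+\mu(\xi+\chi)\}, \tag{21}$$

$$\|\Delta\Phi'\|_*\le\sup_{c\le\delta\le1}\{(1-\kappa\delta)\chi+\delta\mu(\xi+\chi)\}. \tag{22}$$

**The manifold.** Take $\rho=2s/\kappa$ and $\ell=4\mu/\kappa$, so that $\lambda\ell\le C\varepsilon$. Consider graphs $\Phi=\Theta(h)$ in $\Sigma_\rho$, defined for all additive $h$, with Lipschitz constant at most $\ell$ for $\|\cdot\|_*$. On such a graph, (21) and (22) become

$$\|\Delta h'-\Delta h\|_*\le\tfrac12\kappa c\,\xi,\qquad\|\Delta\Phi'\|_*\le(1-\tfrac12\kappa c)\,\ell\xi .$$

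So $h\mapsto h'$ is the identity plus a contraction, and hence a bijection. The image of the graph is a graph $\Theta'$ of the same class.

Now compare any $(h,\Phi)\in\Sigma_{\rho_1}$ with $(h,\Theta(h))$, using (21) and (22) on $\Sigma_{\rho_1}$ with $\xi=0$. We get $\|\Delta h'\|_*\le3c\lambda\chi$ and $\|\Delta\Phi'\|_*\le(1-\kappa c/2)\chi$. Hence

$$\|\Phi'-\Theta'(h')\|_*\le(1-\tfrac12\kappa c+3c\lambda\ell)\chi\le(1-\tfrac14\kappa c)\,\|\Phi-\Theta(h)\|_* .$$

It follows that $\Theta\mapsto\Theta'$ is a contraction in the uniform distance. Let $\Theta$ be its fixed point. Its graph is invariant, and every trajectory in $\Sigma_{\rho_1}$ satisfies

$$\|\Phi_t-\Theta(h_t)\|_*\le2\rho_1e^{-\kappa ct/4}\le c\,e^{-\kappa ct/4}. \tag{23}$$

**Allele frequencies as coordinates.** By Lemma 1 and Cauchy's estimates, for $\|\Psi\|\le\eta_1/2$ we have

$$DM(\Psi)[\psi]=\sum_l\psi^l+O(\|\Psi\|\,\|\psi\|). \tag{24}$$

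Also $\|\sum_l\psi^l\|\le\|\psi\|$, directly from the expansion in partial haplotypes.

Taking now $\nu\propto e^h$, the allele frequencies of $p$ satisfy $\log\pi=h+M(\Phi)$. On $\Sigma_\rho$ we have $\|\Phi\|\le\rho/c$. Applying (24) and multiplying by $c$ gives

$$\|\log\pi-h\|_*\le C\rho,\qquad\|\Delta\log\pi-\Delta h\|_*\le C\chi+C(\rho/c)\xi. \tag{25}$$

On the graph of $\Theta$, the map $h\mapsto\log\pi$ is thus the identity plus a map with Lipschitz constant $C\varepsilon\le1/2$. So exactly one point $Q(\pi)$ of the graph has allele frequencies $\pi$. Since $U(\pi)=\Theta(h)+h-\log\pi$, parts 1 and 2 follow.

For part 3, let $\chi=\|\Phi_t-\Theta(h_t)\|_*$. By (25), the log allele frequencies of $(h_t,\Theta(h_t))$ are within $C\chi$ of $\log\pi_t$ in $\|\cdot\|_*$. So $\|\log p_t-\log Q(\pi_t)\|_*\le C\chi$. Now use (23) and $\|\cdot\|\le\|\cdot\|_*/c$. $\square$

### 5.4. Proofs of Theorem 2 and Corollary 1

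Take $\nu=\pi_t$, and put $U_t=\log(p_t/\pi_t)$ and $A=\sum_lG^l$. For $t\ge t_1$, Theorem 1 gives $U_t=U(\pi_t)+O(s^2)$. Hence $\|U_t\|_*\le Cs$ and $\|U_t\|\le Cs/c$.

**Proof of (7).** By symmetry of $F$, the frequencies $\pi_{t+1}$ are the marginals of $x$ under the distribution proportional to $\pi_t(x)\pi_t(y)e^{U_t\oplus U_t+F}$. With $F$ omitted, the marginals are $\pi_t$. Apply (24) on $2L$ sites, along the segment from $U_t\oplus U_t$ to $U_t\oplus U_t+F$. Since $\mathbb E_\nu[F\mid x_l]=G^l$ modulo constants, this gives (7).

**Proof of (6).** By (7), $\|\log\pi_{t+1}-\log\pi_t\|\le Cs$. The Lipschitz bound in Theorem 1(1) then gives $U_{t+1}-U_t=O(\varepsilon s)$. Therefore

$$B:=\log p_{t+1}-\log p_t=A+O(\varepsilon s). \tag{26}$$

By (5) and Proposition 2, $U_t+B=\mathcal RU_t+G+O(\varepsilon s)$. That is,

$$(I-\mathcal R)U_t=G-A+O(\varepsilon s).$$

By Proposition 1(1), the function $U^*=\sum_{|X|\ge2}G^X/r(X)$ solves $(I-\mathcal R)U^*=G-A$ exactly. Put $E=U_t-U^*$. As $\mathcal R$ fixes additive functions, $PE=P\mathcal RPE+P\mathcal E$ with $\|\mathcal E\|\le C\varepsilon s$. Inequality (9), with $b=\|PE\|_*$, forces $\kappa\|PE\|_*\le\|\mathcal E\|$.

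It remains to bound the additive part of $E$. Since $p_t$ has marginals $\pi_t$, we have $M(U_t)=0$. So (24) gives $\sum_lE^l=\sum_lU_t^l=O(s^2/c^2)$. Also

$$E-PE=\sum_lE^l-\sum_l(PE)^l.$$

Hence $\|E-PE\|_*\le Cs^2/c+c\|PE\|\le C\varepsilon s$, which proves (6).

**Proof of (8).** Let $Y$ be as in Lemma 1, for $\pi_t\otimes\pi_t$, and put $H=U_t\oplus U_t$. Then

$$\log\frac{\bar W(p_{t+1})}{\bar W(p_t)}=\int_0^1\!\!\int_0^1D^2Y(H+\theta\,B\oplus B+\theta'F)[B\oplus B,F]\,d\theta\,d\theta'.$$

The argument of $D^2Y$ has norm at most $Cs/c$. By Cauchy's estimates, the second and third derivatives of $Y$ have norm at most $CL$. By (26), the integral therefore equals

$$D^2Y(0)[A\oplus A,F]+O(L\varepsilon s^2).$$

The main term is $\operatorname{Cov}(A\oplus A,F)=2\sum_l\operatorname{Var}G^l$. $\square$

**Proof of Corollary 1.** The proof of (7) also applies with $U_t$ replaced by $0$. So one generation started from $p_t$ and one started from the product distribution $\pi_t$ give log allele frequencies within $Cs^2/c$ of each other. By (24), the linkage-equilibrium map has Lipschitz constant $1+Cs$ in $\log\pi$. The error $d_t=\|\log\pi_t-\log\bar\pi_t\|$ thus satisfies $d_{t+1}\le(1+Cs)d_t+Cs^2/c$ and $d_{t_1}=0$, which gives the claim. $\square$

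### 5.5. Proof of Proposition 3

In both parts, $F$ and $p_0$ are invariant under complementing all alleles. Hence so is every $p_t$, and all allele frequencies equal $1/2$.

**Part 1.** Let $F=(\beta/L)\big(\sum_l(x_l+y_l)-L\big)^2$, so that $\|F\|\le6w^2\beta$. Let $n(x)\le L/2$ and $n(x,y)\le L$ count the copies of the rarer allele in a gamete and in an individual. Put $\bar n_t=\mathbb E_{p_t}n(x)$.

Relative to its maximum, the fitness of $(x,y)$ is at most $e^{-\beta n(x,y)}$. The gamete of this individual satisfies $\mathbb E\,n(z)\le n(x,y)/2$. The pair $(x,y)$ is as likely as the pair obtained by complementing $y$. One of these two pairs has count $n(x)+n(y)$, and the other has count at least $L/2$. Also, the two constant gametes each have frequency at least $(1-\bar n_t)/2$, so for $\bar n_t<1$ the relative mean fitness is at least $(1-\bar n_t)^2/2$. Consequently,

$$\bar n_{t+1}\le\frac{e^{-\beta}\bar n_t+(L/2)e^{-\beta L/2}}{(1-\bar n_t)^2}.$$

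We may assume that $\theta<1$ and $(1-\theta)^2\ge e^{-\beta/2}$. For large $L$, the condition $\bar n_t\le\theta$ is then preserved. Any positive symmetric $p_0$ with $\bar n_0\le\theta$ has the required property.

**Part 2.** Let $w_t=\mathbb E_{p_t}e^f$ and $\hat p_t=p_te^f/w_t$. After selection, the two parental gametes are independent with law $\hat p_t$, so $p_{t+1}\ge q\hat p_t$. Evaluating at the all-ones gamete gives

$$1\ge2^{-L}(qe^{\beta n})^T\Big/\prod_{t<T}w_t .$$

Nonnegativity of relative entropy gives $\mathbb E_{\hat p_t}f\ge\log w_t$. Hence

$$\liminf_{T\to\infty}\frac1T\sum_{t<T}\mathbb E_{\hat p_t}f\ge\beta n-\log(1/q).$$

Each $\sigma_l$ has mean zero under $\hat p_t$, so $\mathbb E_{p_{t+1}}f=(1-r)\mathbb E_{\hat p_t}f$. Dividing by $\beta n$ completes the proof. $\square$
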